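\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Harm}{\mathrm{Harm}}

\begin{document}

\title{Small spherical designs of harmonic index $t\equiv 2\pmod 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least number $N(n,t)$ of points of $S^{n-1}$ over which every homogeneous harmonic polynomial of degree $t$ sums to zero. For fixed even $t$ and large $n$, the Fisher type lower bound for $N(n,t)$ has order $n^{t/2}$. A count of parameters suggests $n^{t-1}$, and this is also the size of the general constructions of Kuperberg and of Dillon, which need unequal weights.

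We prove that $N(n,t)=O(n^{3t/5+5})$ for every fixed $t\equiv 2\pmod 4$. For large $t$ this removes about four fifths of the gap between the two exponents. The designs consist of distinct points with equal weights, and they exist in every dimension and in every size above the bound. The proof rests on a parity phenomenon: for these $t$, cumulants of order divisible by $4$ cannot by themselves contribute to the harmonic component of degree $t$.
\end{abstract}

\maketitle

\noindent Keywords: spherical design of harmonic index $t$, Fisher type lower bound, cumulant, tight frame, $B_h$-set, equal weight quadrature

\section{Introduction and the minimum size of spherical designs of harmonic index $t$}
\label{sec:intro}

\noindent
We write $x\cdot y$ and $|x|$ for the inner product and the norm of $\R^n$, and $S^{n-1}$ for the unit sphere. The space of real harmonic polynomials in $n$ variables that are homogeneous of degree $t$ is denoted by $\Harm_t^n$. Unless otherwise stated, the letter $C$ and the constants implied by $O(\cdot)$ depend only on $t$, and $C$ may change from line to line.

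Bannai--Okuda--Tagami \cite{BOT} (2015) began the systematic study of the following objects.

\begin{definition}[Spherical designs of harmonic index $t$]
A finite non-empty set $Y\subset S^{n-1}$ is a \emph{spherical design of harmonic index $t$} if
\[
\sum_{y\in Y}f(y)=0\qquad\text{for every } f\in\Harm_t^n .
\]
We denote the least size of such a set by $N(n,t)$.
\end{definition}

A spherical $t$-design in the sense of Delsarte--Goethals--Seidel \cite{DGS} (1977) is a set with this property for each of the indices $1,\dots,t$. For odd $t$ an antipodal pair has harmonic index $t$, so we consider $t=2e$.

The Fisher type inequality of \cite[Theorem 1.2]{BOT} gives an explicit lower bound $b_{n,2e}$ for $N(n,2e)$. Zhu--Bannai--Bannai--Kim--Yu (2015) determined its growth.

\begin{theorem}[{\cite[Theorem 5.1]{ZBBKY}}]\label{thm:fisher}
For fixed $e\ge2$, the ratio $b_{n,2e}/n^e$ has a positive finite limit as $n\to\infty$.
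\end{theorem}

Thus a single index forces the same order $n^e$ as the Fisher type bound for spherical $2e$-designs. The question of equality was studied in \cite{BOT,OY,ZBBKY}, with essentially negative answers. This leaves open how far $N(n,t)$ really is from $n^{t/2}$.

A configuration of $N$ points has $N(n-1)$ parameters, while $\dim\Harm_t^n$ has order $n^t$. One might therefore expect $N(n,t)$ to have order $n^{t-1}$. The general upper bounds in the literature come from cubature formulas, and they stop at this order. Kuperberg \cite{K1} (2006) and Dillon \cite{Di} (2025) obtained formulas of even degree $t\ge4$ on $S^{n-1}$ with $O(n^{t-1})$ nodes and positive, unequal weights. Dillon also showed that $O(n^{t/2})$ nodes suffice if negative weights are allowed. For small degrees the order $n^{t/2}$ has been reached with equal weights: Arman--Bondarenko--Prymak--Radchenko \cite{ABPR} (2026) constructed $5$-designs with $O(n^2)$ points, and Bondarenko--Mitin \cite{BM} (2026) constructed $7$-designs with $O(n^3)$ points for prime $n$. We have not found in the literature a bound $N(n,t)=O(n^{ct})$ with a fixed $c<1$ for infinitely many even $t$, even with positive weights allowed.

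Our main result gives such a bound.

\begin{theorem}\label{thm:main}
Let $t\ge6$ and $t\equiv2\pmod4$. There is a constant $C_t$ such that, for every $n\ge2$ and every integer
\[
N\ge C_t\,(n\log n)^{3(t+8)/5},
\]
there is a spherical design of harmonic index $t$ on $S^{n-1}$ with exactly $N$ points.
\end{theorem}

\begin{corollary}\label{cor:main}
For such $t$ there are positive constants $c$ and $C$, depending only on $t$, with
\[
c\,n^{t/2}\le N(n,t)\le C\,n^{3t/5+5}\qquad(n\ge2).
\]
If moreover $t\ge18$, then $(n-1)N(n,t)/\dim\Harm_t^n\to0$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:fisher} and~\ref{thm:main}. We have $3(t+8)/5<3t/5+5$, and $3t/5+6<t$ for $t\ge18$.
\end{proof}

In Section~\ref{sec:tools} we express the design condition as divisibility of a polynomial by $|u|^2$, and collect some tools. Section~\ref{sec:cancel} contains the central argument. We add independent random cosines along a tight frame of about $n^{6/5}$ vectors. Since $t/2$ is odd, every term that obstructs divisibility contains a cumulant of one of the orders $6,10,14,\dots$. We cancel all these terms exactly by a small change of density, whose degree is at most $8$ however large $t$ is. In Section~\ref{sec:curves} we restrict the construction to a bounded number of closed curves, on which the densities are positive. In Section~\ref{sec:equal} we replace the densities by points of equal weight and finish the proof. Section~\ref{sec:remarks} describes what remains open.

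Several ingredients are borrowed. (i) Kuperberg \cite{K1} combined sums of independent variables with limited independence to obtain cubature formulas of optimal order on the cube. (ii) Small cubature formulas on a torus are known to come from sets with distinct sums; see \cite{K2,ABPR}. (iii) Signed combinations of symmetric configurations are used in \cite{Di}. (iv) The fixed point argument for equal weights follows Bondarenko--Radchenko--Viazovska \cite{BRV} and Kane \cite{Ka}. (v) Replacing points by regular polygons is a standard device, used for instance in \cite{BM}. Our change of density is in the spirit of the classical Gram--Charlier expansion.

\section{A divisibility criterion and some tools}
\label{sec:tools}

\noindent
We use the following standard form of the design condition.

\begin{lemma}\label{lem:div}
Let $\nu$ be a finite signed measure on $\R^n$ with compact support. If the polynomial $F(u)=\int(x\cdot u)^t\,d\nu(x)$ is divisible by $|u|^2$, then $\int f\,d\nu=0$ for every $f\in\Harm_t^n$.
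\end{lemma}

\begin{proof}
Write $F=|u|^2G$. For forms $f,F$ of the same degree we have $f(\partial)F=F(\partial)f$, as one checks on monomials. Also $f(\partial_u)(x\cdot u)^t=t!\,f(x)$. Hence
\[
t!\int f\,d\nu=f(\partial)F=G(\partial)\Delta f=0.\qedhere
\]
\end{proof}

\subsection{Tight frames}

\begin{lemma}\label{lem:frame}
Let $L$ be an integer with $1\le L\le n$, and put $m=nL$. There are $a_1,\dots,a_m\in\R^n$ such that
\begin{equation}\label{eq:frame}
\sum_{i}(a_i\cdot u)\,a_i=u\quad(u\in\R^n),\qquad
|a_i|^2=\frac1L,\qquad
\sum_{i,i'}(a_i\cdot a_{i'})^6\le\frac{16n}{L^5}.
\end{equation}
\end{lemma}

\begin{proof}
Take $L$ independent uniformly random orthonormal bases and multiply all their vectors by $L^{-1/2}$. The first two conditions always hold. The expectation of the last sum is
\[
\frac1{L^6}\Bigl(nL+L(L-1)n^2\,\frac{15}{n(n+2)(n+4)}\Bigr)\le\frac{16n}{L^5}.\qedhere
\]
\end{proof}

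\subsection{Closed curves on a torus}
Let $\T^M=(\R/2\pi\Z)^M$. The symbols $\E$ and $\|\cdot\|_q$ refer to the uniform probability measure on $\T^M$. A trigonometric polynomial has \emph{degree at most $d$} if each of its frequencies $c\in\Z^M$ satisfies $\sum_\alpha|c_\alpha|\le d$.

Bose--Chowla (1962) constructed dense sets with distinct sums, now called $B_h$-sets.

\begin{theorem}[\cite{BC}]\label{thm:BC}
For every prime $p$ and every $h\ge2$ there is a set of $p$ integers in $[1,p^h]$ such that different multisets of $h$ of its elements have different sums.
\end{theorem}

\begin{lemma}\label{lem:curve}
For $h,M\ge2$ there is a vector $b=(b_1,\dots,b_M)$ of positive integers, each at most $(2h+2)(2M)^h$, such that
\[
\frac1{2\pi}\int_0^{2\pi}Z(\varphi+sb)\,ds=\E Z
\]
for every $\varphi\in\T^M$ and every trigonometric polynomial $Z$ of degree at most $2h$.
\end{lemma}

\begin{proof}
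Choose a prime $p\in[M,2M]$ and distinct elements $\beta_1,\dots,\beta_M$ of the set in Theorem~\ref{thm:BC}. Put $b_\alpha=(2h+1)p^h+\beta_\alpha$. It suffices to show that $c\cdot b\ne0$ whenever $0<\sum|c_\alpha|\le2h$.

If $\sum c_\alpha\ne0$, then $|c\cdot b|\ge(2h+1)p^h-2hp^h>0$. If $\sum c_\alpha=0$, then $c\cdot b=0$ would give two different multisets of the $\beta_\alpha$ with equal sums and with the same size, at most $h$. Adding copies of $\beta_1$ to both contradicts Theorem~\ref{thm:BC}.
\end{proof}

\subsection{Bounds along a curve}
We recall two classical inequalities. \emph{Bernstein's inequality} \cite[Chapter X, \S3]{Zy} states that a trigonometric polynomial $T$ of degree at most $D$ in one variable satisfies $\|T'\|_q\le D\|T\|_q$ for $1\le q\le\infty$. \emph{Bonami's inequality} (\cite{Bo}; see \cite[Theorem 9.21]{OD}) states that a real polynomial $Z$ of degree at most $d$ in independent uniform signs satisfies $\|Z\|_q\le(q-1)^{d/2}\|Z\|_2$ for real $q\ge2$.

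\begin{lemma}\label{lem:sup}
Let $b$ be a vector of $M$ positive integers, each at most $B$, and put $q=\log(16\pi B)$. Let $Z(\theta)$ be either a real multilinear form of degree $d\le8$ in the variables $\cos\theta_\alpha$, or a real linear form $(d=1)$ in the variables $\cos2\theta_\alpha$. For uniformly random $\varphi\in\T^M$,
\[
\E\max_s|Z(\varphi+sb)|\le6\,(2q)^{d/2}\|Z\|_2 .
\]
\end{lemma}

\begin{proof}
For fixed $\varphi$, the function $T(s)=Z(\varphi+sb)$ has degree at most $D=8B$. By Bernstein's inequality, $|T|\ge\frac12\max|T|$ on an interval of length $1/D$. Hence
\[
\max|T|\le2(2\pi D)^{1/q}\|T\|_q\le6\|T\|_q .
\]
For each $s$ the point $\varphi+sb$ is uniform on $\T^M$. By Jensen's inequality and Fubini's theorem, $\E\max|T|\le6\|Z\|_q$.

Let $z_S$ be the coefficients of $Z$, so that $\|Z\|_2^2=2^{-d}\sum z_S^2$. Conditionally on their absolute values, the cosines have independent uniform signs. These absolute values are at most $1$, so Bonami's inequality gives
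\[
\|Z\|_q\le q^{d/2}\Bigl(\sum z_S^2\Bigr)^{1/2}=(2q)^{d/2}\|Z\|_2.\qedhere
\]
\end{proof}

\section{Cancellation of the harmonic component of degree $2e$ for odd $e$}
\label{sec:cancel}

\noindent
From now on $t=2e$, where $e\ge3$ is odd. In this section $L$ is any integer with $1\le L\le n$, and $a_1,\dots,a_m$ satisfy \eqref{eq:frame}. Put
\[
p_j(u)=\sum_{i=1}^m(a_i\cdot u)^{2j}\qquad(j\ge1).
\]
By \eqref{eq:frame}, $p_1(u)=|u|^2$.

We use $M=9em$ angles $\theta_{irl}$, where $1\le i\le m$, $0\le r\le8$ and $1\le l\le e$. For a parameter $\lambda=(\lambda_1,\dots,\lambda_e)\in\R^e$, define $X_\lambda:\T^M\to\R^n$ by
\begin{equation}\label{eq:X}
X_\lambda(\theta)=\sum_{i=1}^m\Bigl(\sum_{l=1}^e\lambda_l\cos\theta_{i0l}
+\sum_{r=1}^8\sum_{l=1}^e l\cos\theta_{irl}\Bigr)a_i .
\end{equation}
The angles with $r=0$ serve to vary the cumulants. Those with $r\ge1$ serve to construct the densities.

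The Laplace transform of one cosine is the Bessel function
\[
I(z)=\frac1{2\pi}\int_0^{2\pi}\exp(z\cos s)\,ds=\prod_{k\ge1}\Bigl(1+\frac{z^2}{\zeta_k^2}\Bigr),
\]
where $\zeta_k$ are the positive zeros of $J_0$ \cite[Chapter XV]{Wa}. Therefore, near $z=0$,
\[
\log I(z)=\sum_{j\ge1}\gamma_jz^{2j},\qquad
\gamma_j=\frac{(-1)^{j-1}}{j}\sum_k\zeta_k^{-2j}\ne0 .
\]
By independence we have the following identity of power series in $u$:
\begin{equation}\label{eq:mgf}
\begin{split}
\E\exp(X_\lambda\cdot u)&=\exp\Bigl(\sum_{j\ge1}\kappa_j(\lambda)p_j(u)\Bigr),\\
\kappa_j(\lambda)&=\gamma_j\sum_{l=1}^e\bigl(\lambda_l^{2j}+8\,l^{2j}\bigr).
\end{split}
\end{equation}

\subsection{An identity independent of the dimension}
Give the indeterminate $y_j$ weight $j$. Let $\mathcal A$ be the quotient of $\R[y_1,\dots,y_e]$ by the span of the monomials of weight greater than $e$. For $G\in\mathcal A$, let $[G]_e$ be its part of weight $e$. Put
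\[
\Phi_\lambda=\exp\Bigl(\sum_{j=1}^e\kappa_j(\lambda)y_j\Bigr)\in\mathcal A,
\qquad \mathcal J=\{3,5,\dots,e\}.
\]

\begin{lemma}\label{lem:algebra}
There are a finite non-empty set $\Lambda\subset\R^e$ and real numbers $c_{\lambda\mu j}$ $(\lambda,\mu\in\Lambda,\ j\in\mathcal J)$, all depending only on $e$, such that
\[
\Bigl[\Phi_\mu-\sum_{\lambda\in\Lambda}\sum_{j\in\mathcal J}c_{\lambda\mu j}\,y_j\Phi_\lambda\Bigr]_e\in y_1\mathcal A
\qquad\text{for every }\mu\in\Lambda .
\]
\end{lemma}

\begin{proof}
We first show that the $\Phi_\lambda$, $\lambda\in\R^e$, span $\mathcal A$. The Jacobian of the map $\lambda\mapsto(\kappa_1(\lambda),\dots,\kappa_e(\lambda))$ is a non-zero constant times $\prod_l\lambda_l\prod_{l<l'}(\lambda_l^2-\lambda_{l'}^2)$. So the image of this map contains a non-empty open set. If a linear functional $\ell$ on $\mathcal A$ vanishes at every $\Phi_\lambda$, then the polynomial $\kappa\mapsto\ell(\exp\sum\kappa_jy_j)$ vanishes on that open set, and hence identically. Its coefficients are non-zero multiples of the values of $\ell$ on the monomials. Thus $\ell=0$.

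Since $\mathcal A$ has finite dimension, we may choose a finite set $\Lambda$ such that the $\Phi_\lambda$, $\lambda\in\Lambda$, span $\mathcal A$. Because $e$ is odd, every monomial of weight $e$ contains a factor $y_j$ with $j$ odd. Hence
\[
[\Phi_\mu]_e=y_1G_{\mu1}+\sum_{j\in\mathcal J}y_jG_{\mu j},
\]
where $G_{\mu j}$ is homogeneous of weight $e-j$. For $j\in\mathcal J$, choose the $c_{\lambda\mu j}$ so that $G_{\mu j}=\sum_{\lambda\in\Lambda}c_{\lambda\mu j}\Phi_\lambda$.
\end{proof}

\subsection{Densities of bounded degree}
The next lemma realizes multiplication by $y_j$ through a function of small degree and small norm. We write $F\equiv G$ when two power series in $u$ agree in all degrees up to $t$.

\begin{lemma}\label{lem:W}
For each $j\in\mathcal J$ there is a real multilinear form $W_j$ in the variables $\cos\theta_{irl}$ such that
\begin{equation}\label{eq:W}
\E\bigl[W_j\exp(X_\lambda\cdot u)\bigr]\equiv p_j(u)\,\E\exp(X_\lambda\cdot u)
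\qquad\text{for every }\lambda\in\R^e .
\end{equation}
The form $W_3$ has degree $6$ and $\|W_3\|_2^2\le Cn/L^5$. For $j\ge5$, the form $W_j$ has degree $8$ and $\|W_j\|_2^2\le Cn/L^6$.
\end{lemma}

\begin{proof}
Let $H(z)=I'(z)/I(z)=\sum_{k\ge1}2k\gamma_kz^{2k-1}$. The matrix $(2k\gamma_k\,l^{2k-1})_{1\le k,l\le e}$ is invertible, by the Vandermonde determinant and $\gamma_k\ne0$. So there are real numbers $d_{kl}$, depending only on $e$, such that
\begin{equation}\label{eq:d}
\sum_{l=1}^ed_{kl}H(lz)=z^{2k-1}+O(z^{t+1})\qquad(1\le k\le e).
\end{equation}
For $1\le r\le8$ put
\[
\xi_{irk}=\sum_{l=1}^ed_{kl}\cos\theta_{irl},\qquad
U_r=\sum_{i=1}^m\xi_{ir1}\,a_i\in\R^n ,
\]
and define
\[
W_3=\sum_{i=1}^m\prod_{r=1}^6(a_i\cdot U_r),\qquad
W_j=\sum_{i=1}^m\xi_{i,8,j-3}\prod_{r=1}^7(a_i\cdot U_r)\quad(j\ge5).
\]
Different values of $r$ involve disjoint sets of angles. Thus these are multilinear forms of the stated degrees.

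Fix $\lambda$, and write
\[
\langle Z\rangle=\frac{\E[Z\exp(X_\lambda\cdot u)]}{\E\exp(X_\lambda\cdot u)} .
\]
For real $u$ this is the expectation for a probability measure under which the angles are still independent. For $r\ge1$, \eqref{eq:X} gives $\langle\cos\theta_{irl}\rangle=H(l\,a_i\cdot u)$. By \eqref{eq:d} and \eqref{eq:frame},
\[
\langle\xi_{irk}\rangle\equiv(a_i\cdot u)^{2k-1},\qquad
\langle U_r\rangle\equiv\sum_i(a_i\cdot u)\,a_i=u .
\]
Independence for different $r$ now gives $\langle W_3\rangle\equiv p_3(u)$ and, for $j\ge5$,
\[
\langle W_j\rangle\equiv\sum_i(a_i\cdot u)^{2j-7}(a_i\cdot u)^7=p_j(u).
\]
This proves \eqref{eq:W}.

We return to the uniform measure. For fixed $r$ and $k$, the $\xi_{irk}$ are independent, with mean zero and variance $v_k=\frac12\sum_ld_{kl}^2$. By \eqref{eq:frame}, $\E[(a_i\cdot U_r)(a_{i'}\cdot U_r)]=v_1\,a_i\cdot a_{i'}$. Therefore
\begin{align*}
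\|W_3\|_2^2&=v_1^6\sum_{i,i'}(a_i\cdot a_{i'})^6\le\frac{16v_1^6\,n}{L^5},\\
\|W_j\|_2^2&=v_{j-3}v_1^7\sum_i|a_i|^{14}=\frac{v_{j-3}v_1^7\,n}{L^6}\qquad(j\ge5).\qedhere
\end{align*}
\end{proof}

For $\lambda,\mu\in\Lambda$, with $\delta_{\lambda\mu}$ the Kronecker delta, put
\begin{equation}\label{eq:P}
P_{\lambda\mu}=\delta_{\lambda\mu}-\sum_{j\in\mathcal J}c_{\lambda\mu j}W_j .
\end{equation}

\begin{proposition}\label{prop:cancel}
For every $\mu\in\Lambda$ and every $f\in\Harm_t^n$,
\[
\sum_{\lambda\in\Lambda}\E\bigl[P_{\lambda\mu}\,f(X_\lambda)\bigr]=0 .
\]
\end{proposition}

\begin{proof}
Consider the power series $\sum_\lambda\E[P_{\lambda\mu}\exp(X_\lambda\cdot u)]$. Its part of degree $t$ is
\[
\frac1{t!}\sum_{\lambda\in\Lambda}\E\bigl[P_{\lambda\mu}\,(X_\lambda\cdot u)^t\bigr].
\]
By \eqref{eq:mgf} and \eqref{eq:W}, this part is also obtained by substituting $y_j=p_j(u)$ in the expression of Lemma~\ref{lem:algebra}. So it is divisible by $p_1(u)=|u|^2$, and Lemma~\ref{lem:div} applies.
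\end{proof}

\section{Positive densities on closed curves}
\label{sec:curves}

\noindent
We now choose $L$ so that the $W_j$ are uniformly small along a curve given by Lemma~\ref{lem:curve}. The freedom to prescribe the masses $\tau_\lambda$ below will let us put a whole number of points on each curve.

\begin{proposition}\label{prop:curves}
There are $\varepsilon>0$ and $n_0$, depending only on $t$, with the following property. For $n\ge n_0$ there are a positive integer $B\le C(n\log n)^{3(t+8)/5}$ and curves $x_\lambda:[0,2\pi]\to\R^n$ $(\lambda\in\Lambda)$ such that:
\begin{enumerate}
\item the coordinates of $x_\lambda$ are trigonometric polynomials of degree at most $B$, and $\frac12\le|x_\lambda|^t\le2$;
\item for any numbers $\tau_\lambda\in[1-\varepsilon,1+\varepsilon]$ there are continuous functions $w_\lambda\ge\frac12$, each of mean value $1$ on $[0,2\pi]$, with
\[
\sum_{\lambda\in\Lambda}\tau_\lambda\int_0^{2\pi}f\Bigl(\frac{x_\lambda(s)}{|x_\lambda(s)|}\Bigr)w_\lambda(s)\,ds=0
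\qquad(f\in\Harm_t^n).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<\varepsilon<\frac12$, to be fixed at the end. For a constant $K\ge1$ put
\[
L=\bigl\lceil K\,n^{1/5}(\log n)^{6/5}\bigr\rceil ,
\]
and let $n$ be so large that $L\le n$. Take $b$ from Lemma~\ref{lem:curve} with $M=9enL$ and $h=e+4$, and let $B=\max_\alpha b_\alpha$. Since $M\le9en^2$, the number $q=\log(16\pi B)$ is at most $C\log n$. Here and in the three estimates of Step 1, $C$ does not depend on $K$.

\medskip
\noindent\textbf{Step 1: choice of the curve.}
For uniformly random $\varphi\in\T^M$, Lemmas~\ref{lem:sup} and~\ref{lem:W} give
\begin{align*}
\E\max_s|W_3(\varphi+sb)|&\le C(\log n)^3\sqrt{n/L^5}\le CK^{-5/2},\\
\E\max_s|W_j(\varphi+sb)|&\le C(\log n)^4\sqrt{n/L^6}\le C(\log n)^4n^{-1/10}\qquad(j\ge5).
\end{align*}

Next fix $\lambda\in\Lambda$ and write \eqref{eq:X} as $X_\lambda=\sum_\alpha z_\alpha\cos\theta_\alpha$ with $z_\alpha\in\R^n$. Put
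\[
\sigma_\lambda=\sum_{l=1}^e(\lambda_l^2+8l^2)>0,\qquad \rho_\lambda=\sqrt{\sigma_\lambda n/2}.
\]
By \eqref{eq:frame}, the matrix $\sum_\alpha z_\alpha z_\alpha^{\mathsf T}$ is $\sigma_\lambda$ times the identity. Hence $\sum_\alpha|z_\alpha|^2=\sigma_\lambda n$ and $\sum_{\alpha,\beta}(z_\alpha\cdot z_\beta)^2=\sigma_\lambda^2n$. It follows that
\[
|X_\lambda|^2-\rho_\lambda^2=\frac12\sum_\alpha|z_\alpha|^2\cos2\theta_\alpha
+\sum_{\alpha\ne\beta}(z_\alpha\cdot z_\beta)\cos\theta_\alpha\cos\theta_\beta ,
\]
and that each of the two terms on the right has $L^2$-norm at most $\sigma_\lambda\sqrt n$. By Lemma~\ref{lem:sup},
\[
\E\max_s\bigl|\rho_\lambda^{-2}|X_\lambda(\varphi+sb)|^2-1\bigr|\le Cn^{-1/2}\log n .
\]

Choose first $K$ and then $n_0$ large in terms of $t$ and $\varepsilon$. For $n\ge n_0$ the sum of all these expectations, over $j\in\mathcal J$ and $\lambda\in\Lambda$, is then at most $\varepsilon$. So we can fix $\varphi$ such that, with $x_\lambda(s)=\rho_\lambda^{-1}X_\lambda(\varphi+sb)$,
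\begin{equation}\label{eq:small}
|W_j(\varphi+sb)|\le\varepsilon,\qquad \bigl||x_\lambda(s)|^2-1\bigr|\le\varepsilon
\qquad\text{for all } s,\ j,\ \lambda .
\end{equation}

\medskip
\noindent\textbf{Step 2: choice of the densities.}
Put
\[
g_{\lambda\mu}(s)=(\rho_\lambda/\rho_\mu)^t\,P_{\lambda\mu}(\varphi+sb).
\]
For $f\in\Harm_t^n$, the trigonometric polynomial $P_{\lambda\mu}f(X_\lambda)$ has degree at most $t+8=2h$. By Lemma~\ref{lem:curve}, Proposition~\ref{prop:cancel} and the homogeneity of $f$,
\begin{equation}\label{eq:null}
\sum_{\lambda\in\Lambda}\int_0^{2\pi}f(x_\lambda(s))\,g_{\lambda\mu}(s)\,ds=0\qquad(\mu\in\Lambda).
\end{equation}
The set $\Lambda$, the numbers $c_{\lambda\mu j}$ and the ratios $\rho_\lambda/\rho_\mu$ depend only on $t$. Thus \eqref{eq:P} and \eqref{eq:small} give $g_{\lambda\mu}(s)=\delta_{\lambda\mu}+O(\varepsilon)$ uniformly in $s$, and
\[
A_{\lambda\mu}:=\frac1{2\pi}\int_0^{2\pi}|x_\lambda(s)|^tg_{\lambda\mu}(s)\,ds=\delta_{\lambda\mu}+O(\varepsilon).
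\]
For small $\varepsilon$, the system $\sum_\mu A_{\lambda\mu}\omega_\mu=\tau_\lambda$ therefore has a solution with $\omega_\mu=1+O(\varepsilon)$. Define
\[
w_\lambda(s)=\tau_\lambda^{-1}|x_\lambda(s)|^t\sum_{\mu\in\Lambda}\omega_\mu\,g_{\lambda\mu}(s)=1+O(\varepsilon).
\]
Each $w_\lambda$ has mean value $1$. Multiplying \eqref{eq:null} by $\omega_\mu$ and summing over $\mu$ gives the identity in (2).

Finally fix $\varepsilon$, depending only on $t$, so small that $w_\lambda\ge\frac12$ and $\frac12\le|x_\lambda|^t\le2$. Then $K$ and $n_0$ depend only on $t$, and
\[
B\le C(nL)^{e+4}\le C(n\log n)^{6(e+4)/5}=C(n\log n)^{3(t+8)/5}.\qedhere
\]
\end{proof}

\section{Equal weights and the proof of the main theorem}
\label{sec:equal}

\subsection{Equal weight quadrature on an interval}
The following lemma is a one-dimensional instance of the method of \cite{BRV,Ka}. We include a proof for the rational functions that we need.

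\begin{lemma}\label{lem:equal}
Let $D\ge1$, and let $R$ be a real trigonometric polynomial of degree at most $D$ with $\frac12\le R\le2$. Let $w\ge\frac12$ be continuous with mean value $1$ on $[0,2\pi]$. For every integer $N\ge1100D$ there are $s_1,\dots,s_N\in[0,2\pi]$ such that
\[
\frac1N\sum_{k=1}^N\frac{T(s_k)}{R(s_k)}=\frac1{2\pi}\int_0^{2\pi}\frac{T(s)}{R(s)}\,w(s)\,ds
\]
for every real trigonometric polynomial $T$ of degree at most $D$.
\end{lemma}

\begin{proof}
Let $d\nu=w\,ds/2\pi$, and let $V$ be the space of those functions $g=T/R$ for which $\int g\,d\nu=0$. The constant function $1$ has the form $T/R$. So it suffices to find points with $\sum_kg(s_k)=0$ for all $g\in V$.

Let $0\ne g=T/R\in V$, and put $\eta=\int|g|\,d\nu$. Bernstein's inequality gives $|R'|\le2D$ and $\int|T'|\,ds\le D\int|T|\,ds$. Hence
\begin{equation}\label{eq:var}
\int_0^{2\pi}|g'|\,ds\le10D\int_0^{2\pi}|T|\,ds\le20D\int_0^{2\pi}|g|\,ds\le80\pi D\,\eta .
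\end{equation}
Let $g_+=\max(g,0)$, so that $\int g_+\,d\nu=\eta/2$. Then $d\nu_g=(\frac12+g_+/\eta)\,d\nu$ is a probability measure. By the Cauchy--Schwarz inequality,
\[
\int g\,d\nu_g=\frac1\eta\int g_+^2\,d\nu\ge\frac\eta4 .
\]
For $0\le k\le N$, define $s_k(g)$ by $\nu_g([0,s_k(g)])=k/N$. The density of $\nu_g$ is bounded below by a positive constant and depends continuously on $g$. So $s_k$ is continuous on $V\setminus\{0\}$. On the interval $[s_{k-1}(g),s_k(g)]$, which has $\nu_g$-measure $1/N$, the function $g$ differs from $g(s_k(g))$ by at most the integral of $|g'|$ over that interval. By \eqref{eq:var},
\begin{equation}\label{eq:pos}
\frac1N\sum_{k=1}^Ng(s_k(g))\ge\frac\eta4-\frac{80\pi D\,\eta}{N}>0 .
\end{equation}

Choose an inner product $(\cdot,\cdot)$ on $V$, with norm $\|\cdot\|$ and closed unit ball $\mathcal B$. Put $\tilde s_k(g)=\|g\|\,s_k(g)$ for $0\ne g\in\mathcal B$, and $\tilde s_k(0)=0$. These are continuous maps from $\mathcal B$ to $[0,2\pi]$. Define a continuous map $\Psi:\mathcal B\to V$ by
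\[
(\Psi(g),v)=\sum_{k=1}^Nv(\tilde s_k(g))\qquad(v\in V).
\]
By \eqref{eq:pos}, $(\Psi(g),g)>0$ when $\|g\|=1$. If $\Psi$ had no zero, Brouwer's theorem would give a fixed point $g$ of $-\Psi/\|\Psi\|$. This point would satisfy $\|g\|=1$ and $(\Psi(g),g)<0$, a contradiction. So $\Psi(g)=0$ for some $g$, and the points $\tilde s_k(g)$ are as required.
\end{proof}

\subsection{Removal of repeated points}
Call a finite sequence $y_1,\dots,y_N$ in $S^{n-1}$ \emph{balanced} if $\sum_kf(y_k)=0$ for every $f\in\Harm_t^n$. Repetitions are allowed.

\begin{lemma}\label{lem:distinct}
Let $n\ge2$. If there are balanced sequences of positive lengths $N'$ and $N''$, then there is a spherical design of harmonic index $t$ with exactly $(t+1)N'+(t+2)N''$ points.
\end{lemma}

\begin{proof}
Choose a two-dimensional subspace of $\R^n$ to which no member of either sequence is orthogonal. Let $G_\psi$ rotate this plane through the angle $\psi$ and fix its orthogonal complement. For $f\in\Harm_t^n$, the average $\bar f(x)=\frac1{2\pi}\int_0^{2\pi}f(G_\psi x)\,d\psi$ also lies in $\Harm_t^n$. The function $\psi\mapsto f(G_\psi y)$ is a trigonometric polynomial of degree at most $t$. Thus, for $k\ge t+1$ and any $\psi$,
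\[
\sum_{j=0}^{k-1}f(G_{\psi+2\pi j/k}\,y)=k\,\bar f(y).
\]
Replace each member $y$ of the first sequence by these $k$ distinct points with $k=t+1$, and each member of the second with $k=t+2$. Choose the angles $\psi$ one after another so that the polygons are disjoint; at each step only finitely many angles modulo $2\pi$ are excluded. The sum of $f$ over the union is zero, because $\bar f$ sums to zero over each sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge n_0$, take $\varepsilon$, $B$ and the curves $x_\lambda$ from Proposition~\ref{prop:curves}, and put $D=tB$. We claim that there is a balanced sequence of every length
\[
N'\ge N_0:=|\Lambda|\bigl(1100D+\lceil1/\varepsilon\rceil\bigr).
\]
Write $N'=\sum_{\lambda\in\Lambda}N_\lambda$ with integers $N_\lambda$ that differ from one another by at most $1$. Then $N_\lambda\ge1100D$, and $\tau_\lambda=|\Lambda|N_\lambda/N'$ lies in $[1-\varepsilon,1+\varepsilon]$. Let $w_\lambda$ be the corresponding densities from Proposition~\ref{prop:curves}.

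Since $t$ is even, $R=|x_\lambda|^t$ is a trigonometric polynomial of degree at most $D$. So is $T=f(x_\lambda)$ for $f\in\Harm_t^n$, and $T/R=f(x_\lambda/|x_\lambda|)$. For each $\lambda$, Lemma~\ref{lem:equal} supplies $N_\lambda$ parameters $s_{\lambda k}$, independent of $f$, and we obtain
\[
\sum_{\lambda\in\Lambda}\sum_{k=1}^{N_\lambda}f\Bigl(\frac{x_\lambda(s_{\lambda k})}{|x_\lambda(s_{\lambda k})|}\Bigr)
=\frac{N'}{2\pi|\Lambda|}\sum_{\lambda\in\Lambda}\tau_\lambda\int_0^{2\pi}f\Bigl(\frac{x_\lambda}{|x_\lambda|}\Bigr)w_\lambda\,ds=0 .
\]
This proves the claim.

Every integer at least $t(t+1)$ is a combination of $t+1$ and $t+2$ with non-negative integer coefficients. So every $N\ge(2t+3)N_0+t(t+1)$ can be written as $(t+1)N'+(t+2)N''$ with $N',N''\ge N_0$. Lemma~\ref{lem:distinct} then gives a design with exactly $N$ points. Since $N_0\le C(n\log n)^{3(t+8)/5}$, the theorem follows for $n\ge n_0$.

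For each of the finitely many $n$ with $2\le n<n_0$, the theorem of Seymour--Zaslavsky \cite{SZ} (1984) provides spherical $t$-designs on $S^{n-1}$ of every sufficiently large size. These dimensions are covered by enlarging $C_t$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\noindent
Theorem~\ref{thm:main} does not determine the order of $N(n,t)$. For $t\equiv2\pmod4$, the exponent of $n$ now lies between $t/2$ and $3(t+8)/5$. The upper value is below $t-1$ from $t=18$ on. We do not know whether the Fisher type order $n^{t/2}$ is attained for large $t$.

The coefficient $3/5$ comes from the sixth cumulant. The terms with $i=i'$ in the proof of Lemma~\ref{lem:W} show that $\|W_3\|_2^2\ge v_1^6\,n/L^5$ for every tight frame with $|a_i|^2=1/L$. So $W_3$ can be small only if the frame has at least of the order of $n^{6/5}$ vectors, and a different choice of frame would not improve the exponent in our argument.

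The congruence condition was used in Lemma~\ref{lem:algebra}. If $4$ divides $t$, the monomial $y_2^{t/4}$ has weight $e$ and no factor of odd weight, so the fourth cumulant can no longer be left alone. For the same reason, Theorem~\ref{thm:main} says nothing about ordinary spherical $t$-designs. It would be interesting to know whether the true growth of $N(n,t)$ depends on the class of $t$ modulo $4$.

\end{document}
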